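\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{assump}[subsection]{Assumption}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ho}{h_{orb}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ct}{ct}
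\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Derived invariance of orbifold Hodge numbers]{Derived invariance of orbifold Hodge numbers of threefolds and canonical fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be complex projective varieties with quotient singularities whose associated smooth Deligne-Mumford stacks are derived equivalent. We prove that in dimension at most three $X$ and $Y$ have the same orbifold Hodge numbers, including those of fractional bidegree. For threefolds this was known in the Gorenstein case. We obtain the same conclusion in dimension four if one of the two varieties has canonical singularities. The main step works in every dimension: certain cotangent sums over the double inertia stack are derived invariants, and they determine the first moments of the ages.
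\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a normal complex projective variety with quotient singularities, and let $\X$ be the smooth Deligne-Mumford stack attached to it. The stack has a bounded derived category of coherent sheaves $D(\X)$. It also has orbifold Hodge numbers $\ho^{p,q}(X)$ in the sense of Chen and Ruan \cite{cr}, indexed by rational numbers $p,q$. A conjecture usually attributed to Kontsevich says that the derived category of a smooth projective variety determines its Hodge numbers. The orbifold form of the problem, studied by Popa \cite{p}, asks whether
\begin{equation}\label{problem}
D(\X)\simeq D(\Y)\quad\Longrightarrow\quad \ho^{p,q}(X)=\ho^{p,q}(Y)\ \text{ for all } p,q\in\QQ.
\end{equation}

For smooth varieties (\ref{problem}) was proved in dimension three by Popa and Schnell \cite{ps}. Dimension four was settled recently by a signature argument reported in \cite{an}. Abuaf \cite{ab} refined that argument and also treated fivefolds with trivial canonical bundle. In the presence of singularities, Popa \cite{p} showed that $h^{1,0}$ and the sums $\sum_{p-q=k}\ho^{p,q}$ are derived invariants. This gives (\ref{problem}) for {\em Gorenstein} varieties of dimension at most three, where all indices are integers. Equality of orbifold Hodge numbers is also known for K-equivalent varieties \cite{ya}, but derived equivalent varieties need not be birational.

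Our main result, Theorem \ref{main}, is that (\ref{problem}) holds in dimension at most three for arbitrary quotient singularities. It holds in dimension four as soon as $X$ has canonical singularities, and in dimension five for canonical varieties with the same $h^{2,0}$. In particular, up to dimension four the derived category of $\X$ detects whether $X$ is canonical (Corollary \ref{canonical}).

The difficulty lies in the ages of the twisted sectors. The Serre functor sees an age modulo $1$, and an orbifold version of the signature argument sees it modulo $2$ (Proposition \ref{signature}). In dimension three this is not enough: isolated fixed points with weights $(\frac1{12},\frac1{12},\frac1{12})$ and $(\frac34,\frac34,\frac34)$ have ages $\frac14$ and $\frac94$. We separate such sectors by showing (Theorem \ref{first_moment}) that in any dimension $n$, and for each $a\in\QQ/\ZZ$, the first moment
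$$\sum_{p,q\in a+\ZZ}(-1)^{p-q}\left(p-\frac n2\right)\ho^{p,q}(X)$$
is a derived invariant.

The proof is indirect. An equivalence acts on the groups $H^q(\Omega^p\otimes K_\X^j)$ of the inertia stack, but it does not respect the degree $p$. A Lefschetz formula shows that the resulting change in the supertrace of the degree operator is a combination of functions $j\mapsto\lambda^j$ with {\em real} coefficients. The Riemann-Roch formula expresses the same coefficients as {\em purely imaginary} cotangent sums. So these sums do not change (Theorem \ref{cotangent}). We then use the $GL_2$-symmetry of the double inertia stack, and Dirichlet's theorem that $L(1,\psi)\neq0$, to pass from cotangent sums to ages.

\section{Preliminaries}
The ground field is $\CC$, and equivalences are exact and $\CC$-linear. The following is in force in the whole paper.

\begin{assump}\label{assumption}
$X$ and $Y$ are normal projective varieties with quotient singularities, and $n=\dim X$. The stacks $\X\to X$ and $\Y\to Y$ are the associated smooth Deligne-Mumford stacks, which are isomorphic to $X$ and $Y$ over the smooth loci. There is an equivalence $D(\X)\simeq D(\Y)$.
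\end{assump}

By \cite{ka}, Theorem 1.1, an equivalence between such categories is the integral functor of a kernel which is unique up to isomorphism. Let $P\in D(\X\times\Y)$ be the kernel of our equivalence. Its right and left adjoints have kernels $P':=P^\vee\otimes K_\X[n]$ and $P^\vee\otimes K_\Y[\dim Y]$. Both are inverse to it, so these kernels are isomorphic. Hence
\begin{equation}\label{serre}
\dim Y=n,\qquad P\otimes K_\X\simeq P\otimes K_\Y .
\end{equation}
By uniqueness again, the two convolutions of $P$ and $P'$ are $\Delta_*\sO_\X$ and $\Delta_*\sO_\Y$, where $\Delta$ denotes a diagonal morphism.

Put $\ee(x):=\exp(2\pi\ii x)$. Define odd functions $B$ and $\ct$ on $\QQ/\ZZ$ by $B(x):=x-\frac12$ and $\ct(x):=\cot\pi x$ for $0<x<1$, and $B(0)=\ct(0):=0$. For $d\geq1$ they satisfy
\begin{equation}\label{distribution}
\sum_{dw=x}B(w)=B(x),\qquad \sum_{dw=x}\ct(w)=d\,\ct(x).
\end{equation}
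A condition in square brackets stands for $1$ if it holds and for $0$ otherwise.

The inertia stack $I\X$ classifies pairs $(x,g)$ with $g$ an automorphism of $x$. Its connected components $\X_i$ are called {\em sectors}, and those with $g\neq1$ are {\em twisted}. Put $d_i:=\dim\X_i$. If $g$ acts on $T_\X$ with eigenvalues $\ee(w_1),\dots,\ee(w_n)$, where $0\le w_r<1$, then $\age(\X_i):=\sum w_r$. By definition
$$\ho^{p,q}(X):=\sum_i h^{p-\age(\X_i),\,q-\age(\X_i)}(\X_i).$$
The involution $\iota:(x,g)\mapsto(x,g^{-1})$ replaces $\age(\X_i)$ by $n-d_i-\age(\X_i)$. Therefore
\begin{equation}\label{symmetry}
\ho^{p,q}=\ho^{q,p}=\ho^{n-q,n-p},
\end{equation}
and twisted sectors contribute only when $0<p,q<n$. By the Reid-Tai criterion \cite{r}, $X$ is canonical if and only if all twisted sectors have age at least $1$. In that case they contribute only when $1\le p,q\le n-1$.

The double inertia stack $II\X=\coprod_i I\X_i$ classifies triples $(x,g,h)$ with $gh=hg$. On a component $\Z$ of $II\X$ we have $T_\X=\bigoplus_u T_u$, where $u=(u_1,u_2)\in(\QQ/\ZZ)^2$ and $g,h$ act on $T_u$ by $\ee(u_1),\ee(u_2)$. Note that $T_0=T_\Z$. List the weights with multiplicity as $u^1,\dots,u^n$, and put
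$$(a_\Z,b_\Z):=\sum_r u^r,\qquad B_\Z:=\sum_r B(u_1^r),\qquad F_\Z:=\sum_r[u_1^r=0]\ct(u_2^r),$$
and $\chi_\Z:=\int_\Z c_{top}(T_\Z)\in\QQ$. If $\Z\subset I\X_i$, then $a_\Z$ is the class of $\age(\X_i)$, and
\begin{equation}\label{age}
B_\Z=\age(\X_i)-\frac{n-d_i}{2}.
\end{equation}

Fix an integer $N$ which kills all stabilizers of $\X$ and $\Y$. A commuting pair $(g,h)$ is then a homomorphism from $(\ZZ/N)^2$. So $\Gamma:=GL_2(\ZZ/N)$ acts on $II\X$ by automorphisms over $\X$, and it transforms the weights $u$ linearly. We will use the following fact. Two pairs of elements in a $\ZZ/N$-module are in the same $\Gamma$-orbit if and only if they generate the same subgroup. Indeed, by Gasch\"utz's lemma, a generating pair of a quotient of $(\ZZ/N)^2$ lifts to a basis.

We need some intersection theory on stacks which are not proper. By an {\em orbifold} we mean a smooth separated Deligne-Mumford quotient stack of finite type with quasi-projective coarse space. It may be disconnected and may have generic stabilizers. This class contains $\X$ (see \cite{k}), and it is closed under forming products, inertia stacks and $\Gm$-torsors. For an orbifold $\T$ put
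$$A_c^*(\T):=\varinjlim_{S}A_*(S)_\QQ\otimes\CC ,$$
where $S$ runs over the closed substacks which are proper over $\CC$, and the grading is by codimension in $\T$. Complex conjugation of the coefficients is denoted by a bar. These groups have exterior products, pushforward along all morphisms, Gysin pullback along finite representable morphisms of orbifolds, and an action of Chern classes; see \cite{vis}, \cite{eg}.

Integration over a cycle defines a map from $A^r_c(\T)$ to the compactly supported Dolbeault group $H^{r,r}_c(\T)$. It respects all these operations. For pushforward this is clear from the description by currents. For the others it follows from the same properties of the cycle class in $H^r_S(\T,\Omega^r)$, for which see \cite{chr}, Section 3, when $\T$ is a variety. The orbifold case reduces to this one. Indeed, as in \cite{eg} there is a vector bundle over $\T$ which is a variety outside a locus of large codimension, and pullback to that variety is injective on $H^r_S(\T,\Omega^r)$.

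The pullback to $I\T$ of a complex $E\in D(\T)$ splits into summands $E_w$ on which $g$ acts by $\ee(w)$. If $E$ has proper support, put
$$\Ch(E):=\sum_w\ee(w)\ch(E_w)\in A^*_c(I\T).$$
Here $\ch$ is the localized Chern character of \cite{f}, Section 18.1, computed on the varieties just mentioned. It commutes with exterior products and with the pullbacks above. Put also
$$\Td(\T):=\prod_x\frac{x}{1-e^{-x}}\prod_v\frac1{1-e^{-v}}.$$
Here $x$ runs over the Chern roots of the part of $T_\T$ fixed by $g$, and $v=y+2\pi\ii w$, where $y$ runs over the Chern roots of the part of weight $w\in(0,1)$. On both $\Ch(E)$ and $\Td(\T)$, conjugation has the same effect as $\iota^*$.

\begin{lemma}\label{grr}
Let $f:\T\to\T'$ be a morphism of orbifolds, and let $E\in D(\T)$ have proper support. Then in $A_c^*(I\T')$ we have
$$\Ch(Rf_*E)\Td(\T')=(If)_*\big(\Ch(E)\Td(\T)\big).$$
\end{lemma}
\begin{proof}
For proper $f$ and with supports forgotten, this is To\"en's Riemann-Roch theorem \cite{to}; see also \cite{e}. In particular the lemma holds if $\T$ and $\T'$ are proper. For a closed embedding it reduces, by deformation to the normal cone, to the Koszul complex of a zero section, as in \cite{f}, Chapter 18. For a projective bundle we may take $E=f^*E'\otimes\sO(k)$, and the projection formula reduces the claim to To\"en's theorem for $\sO(k)$. So the lemma holds for representable projective morphisms.

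In general, by d\'evissage and Noetherian induction, we may assume that $E$ is pushed forward from a projective resolution $\W$ of an integral proper substack $S\subset\T$. Any such resolution will do. Choose it so that $\W\to\T'$ factors through a projective resolution $\W'$ of $f(S)$. Now apply the known cases to $\W\to\T$, $\W\to\W'$ and $\W'\to\T'$.
\end{proof}

We record one Riemann-Roch computation. Let $K$ denote the pullback of $K_\X$ to $I\X$. Lemma \ref{grr} for the map from $\X_i$ to a point gives
\begin{equation}\label{hrr}
\sum_p(-1)^pe^{z(p-d_i/2)}\chi(\X_i,\Omega^p_{\X_i}\otimes K^j)=\sum_{\Z\subset I\X_i}\ee(-jb_\Z)\int_\Z e^{-jc_1(T_\X)}G_\Z(z),
\end{equation}
where
$$G_\Z(z):=c_{top}(T_\Z)\prod_v\left(\cosh\frac z2-\sinh\frac z2\coth\frac v2\right).$$
The product has $d_i$ factors. In it $v$ runs over the Chern roots $x$ of $T_\Z$, and over the classes $y+2\pi\ii w$ with $y$ a Chern root of some $T_{(0,w)}$, $w\ne0$. We have
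\begin{equation}\label{coth}
\frac12\coth\frac x2=\frac1x+\frac x{12}+\cdots,\qquad
\frac12\coth\frac{y+2\pi\ii w}{2}=-\frac{\ii}2\ct(w)+\frac{y}{4\sin^2\pi w}+\cdots.
\end{equation}
Classes of degree greater than $\dim\Z$ vanish, so
\begin{equation}\label{G}
G_\Z(0)=c_{top}(T_\Z),\qquad G_\Z'(0)=-c_{top-1}(T_\Z)+\frac{\ii}{2}F_\Z\,c_{top}(T_\Z).
\end{equation}
Here $c_{top-1}(T_\Z)=0$ if $\dim\Z=0$.

\section{Twisted Hodge cohomology}
Consider proper orbifolds $\M$, each equipped with a line bundle $L_\M$. For $j\in\ZZ$ put
$$V_j(\M):=\bigoplus_{p,q}H^q(\M,\Omega^p_\M\otimes L_\M^j).$$
Supertraces on $V_j(\M)$ are taken with the sign $(-1)^{p+q}$. For smooth varieties with their canonical bundles these spaces are known to be derived invariants \cite{o}. We need the isomorphisms for all $j$ to come from a single algebraic cycle.

Let $\pi:\T(\M,\M')\to\M\times\M'$ be the $\Gm$-torsor of isomorphisms from $L_\M$ to $L_{\M'}$. A {\em correspondence} from $\M$ to $\M'$ is an element $\gamma\in A^*_c(\T(\M,\M'))$. There are morphisms
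$$\T(\M,\M')\times\T(\M',\M'')\xleftarrow{\ m\ }\T(\M,\M')\times_{\M'}\T(\M',\M'')\xrightarrow{\ c\ }\T(\M,\M''),$$
where $m$ is a base change of the diagonal of $\M'$ and $c$ composes isomorphisms. Put $\gamma'\circ\gamma:=c_*m^*(\gamma\times\gamma')$. The same formula, with derived functors, defines the convolution of complexes with proper support. For $\lambda\in\CC^*$ let $\Delta_\lambda:\M\to\T(\M,\M)$ be the map $x\mapsto(x,x,\lambda)$.

On $\T(\M,\M')$ the two line bundles are identified. Let $\kappa$ be a compactly supported $\bar\partial$-closed form representing $\gamma$. Integration along the fibres defines
$$\gamma_j:V_j(\M)\to V_j(\M'),\qquad \alpha\mapsto\pr_{2*}(\pr_1^*\alpha\wedge\kappa).$$
If $\M$ is connected and $\gamma$ has codimension $r$, then $\gamma_j$ raises both $p$ and $q$ by $r-1-\dim\M$.

Let $\M'=\M$. The restriction of $\T(\M,\M)$ to the diagonal is $\M\times\Gm$. A proper substack of $\M\times\Gm$ lies over finitely many points $\lambda\in\CC^*$. So we may define $t_\lambda(\gamma)$ as the degree of the part over $\lambda$ of the pullback of $\gamma$ to $\M\times\Gm$. Almost all $t_\lambda(\gamma)$ vanish, and $t_\lambda(\bar\gamma)=\overline{t_\lambda(\gamma)}$.

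\begin{lemma}\label{lefschetz}
\hfill
\begin{enumerate}
\item $(\gamma'\circ\gamma)_j=\gamma'_j\gamma_j$, and $\Delta_{\lambda*}[\M]$ acts on $V_j(\M)$ as $\lambda^j$.
\item If $\gamma$ is a correspondence from $\M$ to itself, then $\str(\gamma_j)=\sum_\lambda t_\lambda(\gamma)\lambda^j$ for all $j\in\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The correspondence $\gamma'\circ\gamma$ is represented by $c_*m^*(\kappa\boxtimes\kappa')$. So the first claim is Fubini's theorem. For $\beta\in V_{-j}(\M')$ we have $\int\gamma_j(\alpha)\wedge\beta=\int_\gamma\alpha\wedge\beta$. With Serre duality this gives the second claim.

For (2), let $\tau$ be the tautological section of $\pi^*(L_\M^{-1}\boxtimes L_\M)$. The operator $\gamma_j$ has the kernel $\pi_*(\tau^j\kappa)$ on $\M\times\M$. By the K\"unneth formula the class of this kernel is a sum $\sum\beta_\nu\boxtimes\alpha_\nu$ with $\beta_\nu\in V_{-j}(\M)$ and $\alpha_\nu\in V_j(\M)$. Then $\gamma_j(\alpha)=\sum(\int\alpha\wedge\beta_\nu)\alpha_\nu$, and
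$$\str(\gamma_j)=\sum_\nu\int_\M\beta_\nu\wedge\alpha_\nu=\int_\M\Delta^*\pi_*(\tau^j\kappa)=\int_{\M\times\Gm}\tau^j\kappa.$$
On $\M\times\Gm$ the section $\tau$ is the coordinate of $\Gm$, which is holomorphic. So in the last integral we may replace $\kappa$ by the current of integration over the pullback of $\gamma$. This gives $\sum t_\lambda(\gamma)\lambda^j$.
\end{proof}

\begin{remark}
Part (2) is a cohomological counterpart of the secondary trace formula of Ben-Zvi and Nadler \cite{bn}.
\end{remark}

From now on $\X$, $\Y$ and their inertia stacks are equipped with the pullbacks of $K_\X$ and $K_\Y$. For $a\in\QQ/\ZZ$ let $V_j^a(\X)\subset V_j(I\X)$ be the sum over the sectors whose age is congruent to $a$. Note that $V_0(I\X)=H^*(I\X,\CC)$.

\begin{proposition}\label{lift}
There are correspondences $\gamma$ from $I\X$ to $I\Y$ and $\gamma'$ from $I\Y$ to $I\X$ with the following properties.
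\begin{enumerate}
\item They are supported over pairs of sectors whose ages are congruent modulo $\ZZ$. Moreover $\bar\gamma=\iota^*\gamma$ and $\bar\gamma'=\iota^*\gamma'$, where $\iota$ acts on both factors.
\item For all $j$ and $a$, the maps $\gamma_j$ and $\gamma_j'$ are inverse isomorphisms between $V^a_j(\X)$ and $V^a_j(\Y)$. They preserve $p-q$.
\item $\gamma_0(\alpha)=\pr_{2*}(\alpha\Ch(P)\Td(\X))$ and $\gamma'_0(\beta)=\pr_{1*}(\beta\Ch(P')\Td(\Y))$, where the projections are those of $I\X\times I\Y$. Also $\gamma_0(c_1(T_\X)\alpha)=c_1(T_\Y)\gamma_0(\alpha)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first lift $P$ to $\T:=\T(\X,\Y)$. Put $L:=K_\X\boxtimes K_\Y^{-1}$. Then $\pi_*\sO_\T=\bigoplus_{j\in\ZZ}L^j$, and there is a tautological isomorphism $\tau:\pi^*L\to\sO_\T$. By (\ref{serre}) there is an isomorphism $\theta:P\otimes L\to P$. Let $\tilde P$ be the cone of
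$$\pi^*\theta-1\otimes\tau:\pi^*(P\otimes L)\to\pi^*P.$$
Pushing forward, we get the first of two maps
$$\bigoplus_jP\otimes L^{j+1}\xrightarrow{\ \theta-1\ }\bigoplus_jP\otimes L^j\xrightarrow{\ (\theta^j)\ }P.$$
Their composite is zero, and on each cohomology sheaf they form a short exact sequence. Hence $\pi_*\tilde P\simeq P$. Since $\pi$ is affine and $P$ has coherent cohomology, the support of $\tilde P$ is finite over $\X\times\Y$. In particular it is proper. Lift $P'$ to a complex $\tilde P'$ on $\T(\Y,\X)$ in the same way.

Let $Q$ be the convolution of $\tilde P$ and $\tilde P'$ on $\T(\X,\X)$. By flat base change $\pi_*Q$ is the convolution of $P$ and $P'$, which is $\Delta_*\sO_\X$. So $Q$ is a sheaf, given by an isomorphism $(K_\X\boxtimes K_\X^{-1})\otimes\Delta_*\sO_\X\to\Delta_*\sO_\X$. Two such isomorphisms differ by an automorphism of $\Delta_*\sO_\X$. If $\rho:I\X\to\X$ is the projection, then
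$$\Hom(\Delta_*\sO_\X,\Delta_*\sO_\X)=\Hom(\rho_*\sO_{I\X},\sO_\X)=\CC,$$
because the twisted sectors contribute torsion sheaves to $\rho_*\sO_{I\X}$. Therefore $Q\simeq\Delta_{\lambda*}\sO_\X$ for some $\lambda$. Translating $\tilde P'$ by an element of $\Gm$, we may assume $\lambda=1$. By the same argument the other convolution is $\Delta_{\lambda'*}\sO_\Y$ for some $\lambda'$.

An automorphism of a point of $\T$ is a pair of automorphisms which act by the same scalar on $K_\X$ and on $K_\Y$. So $I\T$ is the open and closed part of $\T(I\X,I\Y)$ lying over the pairs of sectors with congruent ages. Define
$$\gamma:=\Ch(\tilde P)\Td(\X),\qquad\gamma':=\Ch(\tilde P')\Td(\Y).$$
Then (1) holds. The relative tangent bundle of the map $c$ used to form $Q$ is an extension of $T_\Y$ by a trivial line bundle. Applying Lemma \ref{grr} to $c$ and then to $\Delta_1$ gives
$$\gamma'\circ\gamma=\Ch(Q)\pr_1^*\Td(\X)=\Delta_{1*}[I\X].$$
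Similarly $\gamma\circ\gamma'=\Delta_{\lambda'*}[I\Y]$. By Lemma \ref{lefschetz}, $\gamma_j'\gamma_j$ is the identity and $\gamma_j\gamma'_j$ is invertible. This proves (2). The first two formulas in (3) follow from Lemma \ref{grr} applied to $\pi$. The last one holds because $K_\X$ and $K_\Y$ are isomorphic on $\T$.
\end{proof}

\section{Cotangent sums}
For $a,b\in\QQ/\ZZ$ define real numbers
$$C_\X(a,b):=\sum_\Z\int_\Z c_1(T_\X)c_{top-1}(T_\Z),\qquad F_\X(a,b):=\sum_\Z\chi_\Z F_\Z,$$
where both sums are over the components of $II\X$ with $(a_\Z,b_\Z)=(a,b)$.

\begin{theorem}\label{cotangent}
Under Assumption \ref{assumption} we have $C_\X=C_\Y$ and $F_\X=F_\Y$.
\end{theorem}
\begin{proof}
Let $\mu$ be the operator which acts on $H^q(\X_i,\Omega^p\otimes K^j)$ by $p-d_i/2$, and define it likewise for $\Y$. Note that $\mu$ does not involve the ages. Let $\Lambda^a_\X(j)$ be its supertrace on $V_j^a(\X)$. Differentiating (\ref{hrr}) at $z=0$ and using (\ref{G}), we find
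\begin{equation}\label{imaginary}
\Lambda_\X^a(j)=\sum_b\ee(-jb)\left(j\,C_\X(a,b)+\frac{\ii}2F_\X(a,b)\right).
\end{equation}

Take $\gamma$ and $\gamma'$ from Proposition \ref{lift}. Write $\gamma=\sum_s\gamma^{(s)}$, where the part of codimension $r$ over $\X_i\times\Y_{i'}$ is assigned to $s=r-1-(\dim\X_i+\dim\Y_{i'})/2$. Then $\mu\gamma_j^{(s)}-\gamma_j^{(s)}\mu=s\gamma_j^{(s)}$. Put
$$\eta:=\gamma'\circ\sum_s s\gamma^{(s)},\qquad\text{so that}\qquad \eta_j=\gamma_j^{-1}\mu\gamma_j-\mu .$$
Let $\eta^a$ be the part of $\eta$ over the pairs of sectors with ages congruent to $a$. Lemma \ref{lefschetz} gives
\begin{equation}\label{real}
\Lambda^a_\Y(j)-\Lambda^a_\X(j)=\sum_\lambda t_\lambda(\eta^a)\lambda^j\qquad\text{for all }j\in\ZZ.
\end{equation}

We claim that the numbers $t_\lambda(\eta^a)$ are real. The involution $\iota$ preserves dimensions and commutes with composition. So $\bar\eta=\iota^*\eta$, and hence $\overline{t_\lambda(\eta^a)}=t_\lambda(\eta^{-a})$. On the other hand, $\iota$ is an automorphism over $\X$, so it identifies $V_j^a(\X)$ with $V_j^{-a}(\X)$ compatibly with $\mu$. The same holds for $\Y$. Thus the left side of (\ref{real}) is the same for $a$ and $-a$. The functions $j\mapsto\lambda^j$ and $j\mapsto j\lambda^j$, for $\lambda\in\CC^*$, are linearly independent. It follows that $t_\lambda(\eta^{-a})=t_\lambda(\eta^a)$, which proves the claim.

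Now compare (\ref{imaginary}) with (\ref{real}). The coefficients of $j\,\ee(-jb)$ give $C_\X(a,b)=C_\Y(a,b)$. The coefficients of $\ee(-jb)$ give
$$\frac{\ii}{2}\big(F_\Y(a,b)-F_\X(a,b)\big)=t_{\ee(-b)}(\eta^a).$$
The left side is purely imaginary and the right side is real, so both vanish.
\end{proof}

To pass from $F_\X$ to the ages we need the following result of Chowla \cite{c} and Okada \cite{ok}. We recall its short proof.

\begin{lemma}\label{chowla}
Let $c:(\ZZ/f)^*\to\QQ$ be an odd function such that $\sum_uc(u)\ct(u/f)=0$. Then $c=0$.
\end{lemma}
\begin{proof}
We may assume $f\ge3$. We have $\ii\ct(u/f)=(1+\zeta^u)/(1-\zeta^u)$ with $\zeta=\ee(1/f)$. By Galois conjugation, $\sum_uc(u)\ct(uv/f)=0$ for every unit $v$. Let $\psi$ be an odd Dirichlet character modulo $f$. Then $\sum_v\psi(v)\ct(v/f)=\frac{2f}{\pi}L(1,\psi)\neq0$. Multiplying our relations by $\psi(v)$ and summing, we get $\sum_uc(u)\overline{\psi(u)}=0$. As $c$ is odd, this forces $c=0$.
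\end{proof}

\begin{theorem}\label{first_moment}
For $a\in\QQ/\ZZ$ put
$$M_\X(a):=\sum_{p,q\in a+\ZZ}(-1)^{p-q}\left(p-\frac n2\right)\ho^{p,q}(X).$$
Under Assumption \ref{assumption} we have $M_\X(a)=M_\Y(a)$ for all $a$.
\end{theorem}
\begin{proof}
By (\ref{age}), a class in $H^{p,q}(\X_i)$ enters $M_\X(a)$ with the weight $(p-d_i/2)+B_\Z$, for any $\Z\subset I\X_i$. The terms $p-d_i/2$ cancel by Serre duality. Using (\ref{hrr}) with $z=j=0$, we get
$$M_\X(a)=\sum_{a_\Z=a}\chi_\Z B_\Z.$$

Let $U:=(\frac1N\ZZ/\ZZ)^2$. For $\phi_1,\phi_2\in U$ let $\nu_\X(\phi_1,\phi_2)$ be the sum of $\chi_\Z$ over the pairs $(\Z,r)$ such that $(u_1^r,a_\Z)=\phi_1$ and $(u_2^r,b_\Z)=\phi_2$. Let $\nu:=\nu_\Y-\nu_\X$, and define $F$ and $M$ as the corresponding differences. Then
$$F(a,b)=\sum_w\nu\big((0,a),(w,b)\big)\ct(w),\qquad M(a)=\sum_{w,\phi_2}\nu\big((w,a),\phi_2\big)B(w).$$
The function $\nu$ is $\Gamma$-invariant, so it depends only on the subgroup generated by $\phi_1$ and $\phi_2$. By M\"obius inversion there are rational numbers $c_A$, indexed by the subgroups $A\subset U$, such that
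$$\nu(\phi_1,\phi_2)=\sum_Ac_A[\phi_1\in A][\phi_2\in A].$$

Every $A$ has the form
$$A(d,k,l):=\{(w,b):kb=0,\ dw=lb\}$$
for unique $d,k\geq1$ and $l\in\ZZ/k$. Here $d$ and $k$ are the orders of the kernel and the image of the second projection, so $|A|=dk$. Put $c(k,l):=\sum_dd\,c_{A(d,k,l)}$. By (\ref{distribution}),
\begin{equation}\label{FM}
\begin{split}
F(a,b)&=\sum_{k,l}c(k,l)\,[ka=la=0]\,[kb=0]\ct(lb),\\
M(a)&=\sum_{k,l}c(k,l)\,k\,[ka=0]\,B(la).
\end{split}
\end{equation}
Since $\ct$ and $B$ are odd, these formulas remain true if we replace $c(k,l)$ by $\frac12(c(k,l)-c(k,-l))$. So we may assume that $c$ is odd in $l$. It suffices to show that then $c=0$.

Suppose not. Let $k$ be maximal such that $c(k,\cdot)\ne0$. Let $m$ be the largest value of $\gcd(k,l)$ with $c(k,l)\neq0$, and put $f:=k/m$. Evaluate (\ref{FM}) at $(a,b)=(1/m,1/k)$. A pair $(k',l)$ contributes only if $k\mid k'$ and $m\mid l$. By the choice of $k$ and $m$, this means $k'=k$ and $\gcd(k,l)=m$. Since $F=0$ by Theorem \ref{cotangent}, we obtain
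$$\sum_{u\in(\ZZ/f)^*}c(k,mu)\ct(u/f)=0.$$
This contradicts Lemma \ref{chowla}.
\end{proof}

In dimensions four and five we also need the second moment. The next identity is due to Libgober and Wood \cite{lw} for smooth varieties, and Batyrev \cite{b} gave a stringy version. The formulation on $II\X$ is that of Jiang and Tseng \cite{jt}, and it is proved for Gorenstein $X$ in \cite{ts}. We give a direct argument which does not use the Gorenstein condition.

\begin{proposition}\label{LW}
We have
$$\sum_{p,q}(-1)^{p-q}\left(p-\frac n2\right)^2\ho^{p,q}(X)=\frac n{12}\sum_\Z\chi_\Z+\frac16\sum_{a,b}C_\X(a,b).$$
\end{proposition}
\begin{proof}
By (\ref{age}) and (\ref{hrr}), the left side is the second derivative of $\sum_\Z e^{zB_\Z}\int_\Z G_\Z(z)$ at $z=0$. Here
$$G_\Z''(0)=c_{top}(T_\Z)\Big(\frac{d_i}4+\frac14\sum_{v\neq v'}\coth\frac v2\coth\frac{v'}2\Big),$$
the sum being over ordered pairs of distinct factors. Expand by (\ref{coth}), and use the identity $c_{top}\sum_{x\ne x'}x/x'=c_1c_{top-1}-(\dim\Z)c_{top}$ for $T_\Z$. The cross terms $2B_\Z\int G'_\Z(0)$ are purely imaginary and all other terms are real, so we may drop them. What remains is
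\begin{equation}\label{expansion}
\sum_\Z\left(\chi_\Z\sum_rf_1(u^r)+\chi_\Z\sum_{r\neq r'}f_2(u^r,u^{r'})+\sum_uf_3(u)\int_\Z c_1(T_u)c_{top-1}(T_\Z)\right).
\end{equation}
In this formula
$$f_2(u,u')=B(u_1)B(u_1')-\tfrac14[u_1=u_1'=0]\ct(u_2)\ct(u_2'),$$
and
$$\big(f_1(u),f_3(u)\big)=\begin{cases}
(1/12,\ 1/6)&\text{if }u=0,\\
(1/4,\ 1/(2\sin^2\pi u_2))&\text{if }u_1=0,\ u_2\ne0,\\
(B(u_1)^2,\ 0)&\text{if }u_1\ne0.
\end{cases}$$

Since $\Gamma$ acts on $II\X$, we may replace $f_1,f_2,f_3$ in (\ref{expansion}) by their averages over $\Gamma$-orbits. It suffices to show that these averages are $\frac1{12}$, $0$ and $\frac16$. By M\"obius inversion we may average instead over all pairs of elements of a subgroup.

For $f_1$ and $f_3$ the subgroup is $\frac1k\ZZ/\ZZ$. We have
$$\sum_{s=1}^{k-1}B(s/k)^2=\frac{(k-1)(k-2)}{12k},\qquad\sum_{s=1}^{k-1}\frac1{\sin^2(\pi s/k)}=\frac{k^2-1}3.$$
So the sums of $f_1$ and $f_3$ over $(\frac1k\ZZ/\ZZ)^2$ are $k^2/12$ and $k^2/6$, as required.

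For $f_2$ we must show that every finite subgroup $A\subset(\QQ/\ZZ)^2$ satisfies
\begin{equation}\label{dedekind}
4|A|\sum_{(w,w')\in A}B(w)B(w')=\sum_{(w,w')\in A}\ct(w)\ct(w').
\end{equation}
Let $d$ and $d'$ be the orders of the intersections of $A$ with the two axes. Replace $A$ by its image under $(w,w')\mapsto(dw,d'w')$. By (\ref{distribution}) this divides both sides by $dd'$. The new group is generated by some $(1/k,l/k)$ with $\gcd(k,l)=1$. For such a group, (\ref{dedekind}) is the classical cotangent formula for Dedekind sums \cite{rg}.
\end{proof}

\begin{corollary}\label{second_moment}
Under Assumption \ref{assumption} the number $\sum_{p,q}(-1)^{p-q}(p-\frac n2)^2\ho^{p,q}$ is the same for $X$ and $Y$.
\end{corollary}
\begin{proof}
By (\ref{hrr}), $\sum_\Z\chi_\Z=\sum(-1)^{p-q}\ho^{p,q}(X)$. This is preserved, by Proposition \ref{lift}(2). The other term in Proposition \ref{LW} is preserved by Theorem \ref{cotangent}.
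\end{proof}

\section{Orbifold Hodge numbers}
For smooth varieties the following is Abuaf's theorem \cite{ab}. We adapt his argument, which rests on the Mukai pairing of \cite{ca}. The new point is the contribution of the ages to the sign.

\begin{proposition}\label{signature}
Under Assumption \ref{assumption}, for all $k\in\ZZ$ and $a\in\QQ$,
$$\sum_{q\in a+2\ZZ}\ho^{q+k,q}(X)=\sum_{q\in a+2\ZZ}\ho^{q+k,q}(Y).$$
\end{proposition}
\begin{proof}
Let $H_\X\subset V^a_0(\X)$ be the part where $p-q=k$. By Proposition \ref{lift}, $\gamma_0$ maps $H_\X$ isomorphically onto $H_\Y$. So the sums over $q\in a+\ZZ$ agree. It remains to compare the alternating sums
$$\sigma_\X:=\sum_{q\in a+\ZZ}(-1)^{q-a}\ho^{q+k,q}(X).$$

For a cohomology class $\alpha$ of type $(p,q)$ put $\alpha^\dagger:=(-1)^p\bar\alpha$. This is an antilinear ring homomorphism. It commutes with integration over the factor $\X_i$ of a product up to the sign $(-1)^{d_i}$. We have $\Ch(P)^\dagger=\Ch(P^\vee)$, and on $\X_i$ we have $\Td(\X)^\dagger=(-1)^{n-d_i}\Ch(K_\X)\Td(\X)$. Thus Proposition \ref{lift}(3) gives $(\gamma_0\alpha)^\dagger=\pr_{2*}(\alpha^\dagger\Ch(P')\Td(\X))$, and so
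$$\int_{I\Y}(\gamma_0\alpha)^\dagger\,\beta\,\Td(\Y)=\int_{I\X}\alpha^\dagger\,(\gamma_0'\beta)\,\Td(\X).$$
Since $\gamma_0$ commutes with $c_1$, it preserves the sesquilinear form
$$\langle\alpha,\beta\rangle:=\int_{I\X}\alpha^\dagger\beta\,e^{-c_1(T_\X)/2}\Td(\X).$$
Put $\epsilon:=\ee(a/2)(\ii)^{-n}(-1)^{k(k-1)/2}$. We claim that the Hermitian part of $\epsilon^{-1}\langle\ ,\ \rangle$ has signature $\sigma_\X$ on $H_\X$. This will finish the proof.

Different sectors are orthogonal. On $\X_i$ we have
$$e^{-c_1(T_\X)/2}\Td(\X)=\ee(\age(\X_i)/2)\,(\ii)^{d_i-n}R,\qquad R:=\prod_x\frac{x/2}{\sinh(x/2)}\prod_v\frac1{2\sin\big(v/(2\ii)\big)}.$$
We have $R^\dagger=R$, and the constant term $\prod(2\sin\pi w)^{-1}$ of $R$ is positive because $0<w<1$. So $R$ has a $\dagger$-invariant square root, and multiplication by it preserves $p-q$. We may therefore replace $R$ by $1$.

The form now pairs $H^{p,q}(\X_i)$ only with $H^{d_i-q,d_i-p}(\X_i)$. Hence only the middle degree contributes to the signature. Let $\omega$ be an ample class. In the middle degree, the part with $p-q=k$ is the orthogonal sum of the spaces $\omega^rH^{s+k,s}_{prim}(\X_i)$ with $k+2s+2r=d_i$. By the Hodge-Riemann relations, the form $(\ii)^{d_i}\int\alpha^\dagger\alpha$ is definite of sign $(-1)^{k(k-1)/2+s}$ on such a space. So our form has sign $(-1)^{s+\age(\X_i)-a}$ there.

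On the other hand, consider a Lefschetz string $\alpha,\omega\alpha,\dots,\omega^{d_i-k-2s}\alpha$ with $\alpha$ primitive of type $(s+k,s)$. If it meets the middle degree, then its length is odd and it contributes $(-1)^{s+\age(\X_i)-a}$ to $\sigma_\X$. Otherwise its length is even and it contributes $0$. This proves the claim.
\end{proof}

\begin{theorem}\label{main}
Let $X$ and $Y$ be as in Assumption \ref{assumption}. Then
$$\ho^{p,q}(X)=\ho^{p,q}(Y)\qquad\text{for all }p,q\in\QQ$$
in each of the following cases.
\begin{enumerate}
\item $n\le3$.
\item $n=4$ and $X$ has canonical singularities.
\item $n=5$, both $X$ and $Y$ have canonical singularities, and $h^{2,0}(X)=h^{2,0}(Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\delta^{p,q}:=\ho^{p,q}(Y)-\ho^{p,q}(X)$. Proposition \ref{signature}, Theorem \ref{first_moment} and Corollary \ref{second_moment} say that for all $a$ and $k$,
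\begin{align}
\sum_{q\in a+2\ZZ}\delta^{q+k,q}&=0,\label{rel0}\\
\sum_{p,q\in a+\ZZ}(-1)^{p-q}\left(p-\tfrac n2\right)\delta^{p,q}&=0,\label{rel1}\\
\sum_{p,q}(-1)^{p-q}\left(p-\tfrac n2\right)^2\delta^{p,q}&=0.\label{rel2}
\end{align}
For $0\le a<1$, call the numbers $\delta^{q+k,q}$ with $q\in a+\ZZ$ the {\em column} $(a,k)$. By (\ref{symmetry}) it suffices to treat $k\ge0$.

If $a\neq0$, the column has at most $n-k$ entries, namely those with $0<q<n-k$. If $a=0$, it has the entries $0\le q\le n-k$, and it is symmetric by (\ref{symmetry}). In both cases (\ref{rel0}) shows that the column vanishes when $n-k\le2$. This settles $n\le2$. It also shows that a column $(0,k)$ with $n-k\le4$ vanishes as soon as $\delta^{k,0}=0$. Note that $\ho^{k,0}=h^{k,0}$. We have $\delta^{0,0}=0$. For parts (2) and (3) we also use that $\delta^{1,0}=0$, which is Popa's theorem \cite{p} that a derived equivalence of the stacks preserves $h^{1,0}$.

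Let $n=3$. Only the columns $(a,0)$ with $a\neq0$ remain. By (\ref{rel0}), the entries of such a column at $q=a,a+1,a+2$ are $x,0,-x$ for some $x$. Then (\ref{rel1}) reads $-2x=0$. This proves (1).

Let $n=4$ and let $X$ be canonical. All columns with $a=0$ vanish by the remarks above. Let $a\ne0$. The numbers $\ho^{a+1,a}$ and $\ho^{a+3,a+2}$ vanish for $X$. By (\ref{rel0}) their sum vanishes for $Y$, hence both do. The middle entry of the column $(a,1)$ vanishes by (\ref{rel0}) as well. Next, the entries of the column $(a,0)$ at $q=a,\dots,a+3$ have the form
$$x_a,\ -y_a,\ -x_a,\ y_a .$$
Here $x_a=\ho^{a,a}(Y)\geq0$, because $\ho^{a,a}(X)=0$. Equation (\ref{rel1}) gives $y_a=x_a$. Then (\ref{rel2}) becomes
$$0=\sum_{a\neq0}x_a\big((a-2)^2-(a-1)^2-a^2+(a+1)^2\big)=4\sum_{a\neq0}x_a.$$
So every $x_a$ is zero. This proves (2).

In case (3), the entries with $a\ne0$ are confined to $1<p,q<4$. So the column $(a,k)$ has at most $3-k$ entries, and these columns vanish by the argument for $n=3$. The columns $(0,k)$ with $k\geq1$ vanish, since $\delta^{1,0}=\delta^{2,0}=0$. By (\ref{symmetry}) and (\ref{rel0}), the column $(0,0)$ has the form $0,x,-x,-x,x,0$. Then (\ref{rel2}) reads $4x=0$.
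\end{proof}

\begin{corollary}\label{canonical}
Let $X$ and $Y$ be as in Assumption \ref{assumption}, with $n\le4$. Then $X$ has canonical singularities if and only if $Y$ does.
\end{corollary}
\begin{proof}
By the Reid-Tai criterion, being canonical means that $\ho^{p,p}=0$ for $0<p<1$. If one of the two varieties is canonical, then Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The orbifold Hodge numbers of $X$ determine its stringy E-function \cite{ya}. So in each case of Theorem \ref{main} the stringy E-functions of $X$ and $Y$ agree.
\end{remark}

\begin{remark}
We do not prove (\ref{problem}) for fourfolds with non-canonical singularities. There (\ref{rel0}) leaves three unknowns for a general class $a\neq0$, while (\ref{rel1}) imposes only one condition on them. Nor do we remove the hypothesis on $h^{2,0}$ in Theorem \ref{main}(3). For the behavior of $h^{2,0}$ under derived equivalences of smooth varieties, see \cite{ab2}.
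\end{remark}

\begin{thebibliography}{99}
\bibitem{ab} R. Abuaf, Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers, arXiv:2609.08917.

\bibitem{ab2} R. Abuaf, Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties, arXiv:2611.11708.

\bibitem{an} B. Antieau, Hodge numbers are derived invariants for complex fourfolds, 31 July 2026, \texttt{antieau.github.io/2026/07/31/hodge-fourfolds.html}.

\bibitem{b} V. Batyrev, Stringy Hodge numbers and Virasoro algebra, {\em Math. Res. Lett.} 7 (2000), 155--164.

\bibitem{bn} D. Ben-Zvi and D. Nadler, Secondary traces, arXiv:1305.7177.

\bibitem{ca} A. C\u{a}ld\u{a}raru, The Mukai pairing, II: the Hochschild-Kostant-Rosenberg isomorphism, {\em Adv. Math.} 194 (2005), 34--66.

\bibitem{chr} A. Chatzistamatiou and K. R\"ulling, Higher direct images of the structure sheaf in positive characteristic, {\em Algebra Number Theory} 5 (2011), 693--775.

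\bibitem{cr} W. Chen and Y. Ruan, A new cohomology theory of orbifold, {\em Comm. Math. Phys.} 248 (2004), 1--31.

\bibitem{c} S. Chowla, The nonexistence of nontrivial linear relations between the roots of a certain irreducible equation, {\em J. Number Theory} 2 (1970), 120--123.

\bibitem{e} D. Edidin, Riemann-Roch for Deligne-Mumford stacks, arXiv:1205.4742.

\bibitem{eg} D. Edidin and W. Graham, Equivariant intersection theory, {\em Invent. Math.} 131 (1998), 595--634.

\bibitem{f} W. Fulton, {\em Intersection theory}, second edition, Springer, Berlin, 1998.

\bibitem{jt} Y. Jiang and H.-H. Tseng, On Virasoro constraints for orbifold Gromov-Witten theory, arXiv:0704.2009.

\bibitem{ka} Y. Kawamata, Equivalences of derived categories of sheaves on smooth stacks, {\em Amer. J. Math.} 126 (2004), 1057--1083.

\bibitem{k} A. Kresch, On the geometry of Deligne-Mumford stacks, in {\em Algebraic Geometry (Seattle 2005)}, Proc. Sympos. Pure Math. 80, Amer. Math. Soc., 2009, 259--271.

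\bibitem{lw} A. Libgober and J. Wood, Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types, {\em J. Differential Geom.} 32 (1990), 139--154.

\bibitem{ok} T. Okada, On an extension of a theorem of S. Chowla, {\em Acta Arith.} 38 (1981), 341--345.

\bibitem{o} D. Orlov, Derived categories of coherent sheaves and equivalences between them, {\em Russian Math. Surveys} 58 (2003), 511--591.

\bibitem{p} M. Popa, Derived equivalences of smooth stacks and orbifold Hodge numbers, {\em Adv. Stud. Pure Math.} 74 (2017), 357--380, arXiv:1306.2075.

\bibitem{ps} M. Popa and C. Schnell, Derived invariance of the number of holomorphic 1-forms and vector fields, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011), 527--536.

\bibitem{rg} H. Rademacher and E. Grosswald, {\em Dedekind sums}, Carus Math. Monographs 16, Math. Assoc. America, 1972.

\bibitem{r} M. Reid, Young person's guide to canonical singularities, in {\em Algebraic Geometry (Bowdoin 1985)}, Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987, 345--414.

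\bibitem{to} B. To\"en, Th\'eor\`emes de Riemann-Roch pour les champs de Deligne-Mumford, {\em K-Theory} 18 (1999), 33--76.

\bibitem{ts} H.-H. Tseng, Chern classes of Deligne-Mumford stacks and their coarse moduli spaces, {\em Amer. J. Math.} 133 (2011), 29--38.

\bibitem{vis} A. Vistoli, Intersection theory on algebraic stacks and on their moduli spaces, {\em Invent. Math.} 97 (1989), 613--670.

\bibitem{ya} T. Yasuda, Motivic integration over Deligne-Mumford stacks, {\em Adv. Math.} 207 (2006), 707--761.
\end{thebibliography}
\end{document}
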